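\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\ww}{\mathfrak{w}}
\newcommand{\res}{\mathbf{k}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}

\title{\bf The largest Betti numbers of a Gorenstein ideal of given codimension and multiplicity.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction.}

Let $(R,\n)$ be a regular local ring whose residue field $\res$ has characteristic zero, and let $I$ be a perfect ideal of $R$ of codimension $h\ge 2$. We put
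$$A:=R/I,\qquad \m:=\n/I,\qquad \beta_i(A):=\dim_\res\Tor_i^R(A,\res).$$
We write $e$ for the multiplicity of $A$ and $v(I)=\beta_1(A)$ for the minimal number of generators of $I$. If $I\subseteq\n^2$, then $h$ is the embedding codimension of $A$.

How many generators can $I$ need once $h$ and $e$ are fixed? Elias, Robbiano and Valla found the exact answer in \cite{ERV91}, and Valla extended it to all the Betti numbers in \cite{Val94}. The maximum is reached by a lex-segment ideal. For fixed $h$, the largest value of $v(I)$ grows like $e^{1-1/h}$.

These extremal ideals are far from being Gorenstein, and for Gorenstein ideals much less has been known. In codimension three one has the structure theorem of Buchsbaum and Eisenbud \cite{BE77}. In arbitrary codimension, Elias and Valla \cite{EV08} proved that a Gorenstein ideal $I\subseteq\n^2$ with $h+2\le e\le h+4$ satisfies
\begin{equation}\label{EV}
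v(I)=\binom{h+1}{2}-1.
\end{equation}
This extended a theorem of Rosales and Garc\'{\i}a-S\'anchez on monomial curves \cite{RGS98}, and it built on Sally's work on stretched rings \cite{Sal79}. In the graded case, Miller and Villarreal \cite{MV96} bounded the number of generators of least degree. Migliore and Nagel \cite{MN03} found the largest graded Betti numbers among the Gorenstein algebras which have a given Hilbert function and the weak Lefschetz property. To our knowledge, no sharp bound in terms of $h$ and $e$ was available in general, already for $h=4$.

The methods which work for perfect ideals do not apply directly. The Gorenstein property is lost in passing to the associated graded ring or to an initial ideal. The Hilbert functions of Gorenstein local rings have not been classified, and the Lefschetz property may fail.

\vskip 2mm
In this paper we solve the problem for {\it every codimension, every multiplicity and all the Betti numbers}. To state the answer, list the monomials in $c:=h-1$ variables by increasing degree and, within each degree, in increasing lexicographic order:
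$$u_1=1,\quad u_2=Y_c,\ \dots,\ u_{c+1}=Y_1,\quad Y_c^2,\quad Y_{c-1}Y_c,\quad Y_{c-1}^2,\quad Y_{c-2}Y_c,\ \dots$$
Let $L_N$ be the ideal of $P=\res[Y_1,\dots,Y_c]$ spanned by the $u_j$ with $j>N$. Let $b_i(N)$ be the $i$-th Betti number of $P/L_N$; it is given explicitly by (\ref{b}) below. Finally, if $\nu(u)$ is the exponent of $Y_c$ in $u$, we set
\begin{equation}\label{E}
E(N):=\sum_{j=1}^N\bigl(2\nu(u_j)+1\bigr),\qquad N(h,e):=\max\{N:\ E(N)\le e\}.
\end{equation}
Our main result, Theorems \ref{main} and \ref{converse}, is the following.

\vskip 3mm\noindent
{\it If $I$ is a Gorenstein ideal of codimension $h$ and multiplicity $e$, and $N=N(h,e)$, then}
\begin{equation}\label{bound}
\beta_i(R/I)\le b_i(N)+b_{h-i}(N)\qquad\text{\it for every } i.
\end{equation}
{\it For every $h$ and $e$ there is a Gorenstein ideal for which all these inequalities are equalities. If $e\ge h+2$, it can be chosen inside $\n^2$.}

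\vskip 3mm
Corollary \ref{explicit} rewrites the bound for $v(I)$ in terms of binomial expansions, as in \cite{ERV91}. For fixed $h$, the largest value of $v(I)$ is asymptotic to
$$\frac{2}{(h-2)!}\left(\frac{h!\,e}{2}\right)^{1-2/h},$$
so the Gorenstein condition lowers the exponent of $e$. At the other end, for $h\ge 3$, the right hand side of (\ref{EV}) remains an upper bound for $v(I)$ exactly up to $e=h+10$. These consequences are proved in Section 5, together with a description of the extremal rings for a natural sequence of multiplicities.

\vskip 2mm
The main new ingredient is Theorem \ref{section}. It says that an Artinian Gorenstein ring and a general linear form $x$ always satisfy
\begin{equation}\label{key}
\ell(A)\ge E\bigl(\ell(A/xA)\bigr),
\end{equation}
where $\ell$ denotes length. This is a Gorenstein counterpart of Green's hyperplane restriction theorem \cite{Gre89}, and it requires neither a grading nor a Lefschetz element. We deduce it from an inequality for two commuting matrices. One term of that inequality comes from the kernel of $x$ and one from its cokernel. For a Gorenstein ring the two are equal, which accounts for the factor $2$ in (\ref{E}).

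Several of the other tools are known. Section 2 is essentially contained in \cite{ERV91}, \cite{Val94} and \cite{Gre89}; we include proofs of the statements in the form we need. Comparing the resolutions of $A$ and $A/xA$ is the approach of \cite{MN03} in the presence of a Lefschetz element. Our extremal rings combine Hartshorne's lifting of monomial ideals to sets of points \cite{Har66} with the classical division by a canonical ideal, used for points by Boij \cite{Boi99}. What has to be added is a choice of canonical ideal, in general not homogeneous, which meets (\ref{key}) exactly.

\section{Lex-segment ideals of given colength.}

In this section $c\ge1$ and $P=\res[Y_1,\dots,Y_c]$. The order $u_1<u_2<\cdots$ of the Introduction is the graded lexicographic order with $Y_1>\dots>Y_c$. A monomial ideal $K$ is {\bf strongly stable} if $Y_iu/Y_j\in K$ whenever $u$ is a monomial of $K$, $Y_j$ divides $u$ and $i<j$. The ideals $L_N$ are strongly stable.

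For $N\ge0$, let $\varphi_c(N)$ be the number of monomials among $u_1,\dots,u_N$ which are divisible by $Y_c$, and let $\gamma_c(N):=N-\varphi_c(N)$. Both functions are non-decreasing. We drop the index $c$ when no confusion can arise.

The monomials $w$ with $wY_c\le u_N$ form an initial segment of the list, so $L_N:Y_c=L_{\varphi(N)}$. Hence the $j$-th iterate $\varphi^j(N)$ counts the monomials among $u_1,\dots,u_N$ which are divisible by $Y_c^j$, and
\begin{equation}\label{Ephi}
E(N)=N+2\sum_{j\ge1}\varphi^j(N).
\end{equation}

For a monomial ideal $K$ of finite colength, we denote by $\ell_m(K)$ the number of monomials in $Y_1,\dots,Y_m$ which are not in $K$.

\begin{lemma}\label{EK}
Let $K\ne P$ be a strongly stable ideal of finite colength. For $i\ge1$ we have
$$\beta_i(P/K)=\sum_{m=0}^{c-1}\binom{m}{i-1}\ell_m(K).$$
\end{lemma}
\begin{proof}
By the Eliahou--Kervaire formula \cite{EK90}, a minimal generator whose last variable is $Y_{m+1}$ contributes $\binom{m}{i-1}$ to $\beta_i(P/K)$. So we have to show that there are $\ell_m(K)$ such generators.

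Each of them has the form $wY_{m+1}^j$, where $w\notin K$ is a monomial in $Y_1,\dots,Y_m$ and $j$ is least with $wY_{m+1}^j\in K$. Conversely, every monomial of this form is a minimal generator. Indeed, if $wY_{m+1}^j/Y_l\in K$ for some $l\le m$, strong stability would give $wY_{m+1}^{j-1}\in K$.
\end{proof}

In particular, let $N\ge 1$ and let $N_m$ be the number of monomials among $u_1,\dots,u_N$ which involve only $Y_1,\dots,Y_m$. Then $N_c=N$, $N_{m-1}=\gamma_m(N_m)$, and
\begin{equation}\label{b}
b_0(N)=1,\qquad b_i(N)=\sum_{m=0}^{c-1}\binom{m}{i-1}N_m\quad\text{for } i\ge1.
\end{equation}
Thus every $b_i$ is a non-decreasing function of $N$. Moreover $b_c(N)=\gamma(N)$ and $b_{c+1}(N)=0$.

\begin{lemma}\label{green}
If $K$ is a strongly stable ideal of colength $N$, then
$$\ell_{c-1}(K)\le\gamma_c(N),\qquad\text{or equivalently}\qquad \ell\bigl(P/(K:Y_c)\bigr)\ge\varphi_c(N).$$
\end{lemma}
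\begin{proof}
The two inequalities are equivalent because $\ell_{c-1}(K)+\ell(P/(K:Y_c))=N$. They are clear if $c=1$ or $N=0$. We assume $c\ge2$, $N\ge1$ and use induction on $c$.

Let $P'=\res[Y_1,\dots,Y_{c-1}]$ and $K_j:=(K:Y_c^j)\cap P'$. These are strongly stable ideals of $P'$. Their colengths $n_j$ satisfy $\sum_jn_j=N$ and $n_0=\ell_{c-1}(K)$. Strong stability gives $K_{j+1}\subseteq K_j:Y_{c-1}$, so that $n_{j+1}\ge\varphi_{c-1}(n_j)$ by induction. Therefore
$$n_j\ge\varphi_{c-1}^j(n_0)\qquad\text{for every } j.$$

Let $u$ be the $n_0$-th monomial of $P'$. For a monomial $w\in P'$ we have
$$wY_{c-1}^j\le u\iff wY_c^j\le u.$$
This is clear if $\deg w+j\ne\deg u$, or if $w$ and $u$ differ in the exponent of one of $Y_1,\dots,Y_{c-2}$. In the remaining case $wY_{c-1}^j=u$, and both inequalities hold.

It follows that $\sum_{j\ge0}\varphi_{c-1}^j(n_0)$ is the number of monomials of $P$ which are $\le u$. This number is at most $\sum_jn_j=N$. Hence the first $n_0$ monomials of $P'$ occur among $u_1,\dots,u_N$, and $n_0\le\gamma_c(N)$.
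\end{proof}

We now pass to local rings. A {\bf linear form} in a power series ring is a $\res$-linear combination of the variables.

\begin{proposition}\label{CM}
Let $B=\res[[Y_1,\dots,Y_c]]/J$ have finite length $N\ge1$.

\vskip 1mm\noindent
$(1)$ The Betti numbers of $B$ over $\res[[Y_1,\dots,Y_c]]$ satisfy $\beta_i(B)\le b_i(N)$.

\vskip 1mm\noindent
$(2)$ If $y$ is a general linear form, then $\ell(y^jB)\ge\varphi^j(N)$ for every $j\ge0$.
\end{proposition}
\begin{proof}
Let $J^*\subseteq P$ be the ideal of initial forms of $J$. Choose general coordinates, with $y=Y_c$, and let $K$ be the initial ideal of $J^*$ for the reverse lexicographic order. Then $K$ has colength $N$. Since $\res$ has characteristic zero, $K$ is strongly stable, see \cite[Theorems 15.20 and 15.23]{Eis95}.

Betti numbers do not decrease in passing from $J$ to $J^*$ (see \cite{RS10}), nor in passing from $J^*$ to $K$. Applying Lemma \ref{green} to the ideals $K\cap\res[Y_1,\dots,Y_m]$ for $m=c,c-1,\dots,1$, we get $\ell_m(K)\le N_m$ for every $m$. Now $(1)$ follows from Lemma \ref{EK} and (\ref{b}).

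The ideal of initial forms of $J+(y^j)$ contains $J^*+(y^j)$. Therefore
$$\ell(y^jB)=N-\ell(B/y^jB)\ge N-\ell\bigl(P/(J^*,y^j)\bigr)=\ell\bigl(P/(J^*:y^j)\bigr).$$
By \cite[Proposition 15.12]{Eis95}, the initial ideal of $J^*:y^j$ is $K:Y_c^j$. All the ideals $K:Y_c^j$ are strongly stable, so $j$ applications of Lemma \ref{green} give $(2)$.
\end{proof}

\section{Hyperplane sections of Gorenstein local rings.}

The following lemma is the heart of the paper. The subspace $W$ which appears in its proof is familiar from Kronecker's theory of singular pencils, see \cite[Chapter XII]{Gan59}. When the two matrices commute, $W$ and $xW$ are invariant subspaces, and we can estimate the rank of $x$ separately on $W$ and on $M/xW$.

\begin{lemma}\label{pencil}
Let $x$ and $y$ be commuting endomorphisms of a finite dimensional $\res$-vector space $M$. Assume that $x$ is nilpotent and that
$$\rank(x+\lambda y)\le\rank(x)\qquad\text{for every }\lambda\in\res.$$
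If $U:=\ker(x)$ and $B:=M/xM$, then
$$\rank(x)\ \ge\ \sum_{j\ge1}\dim(y^jU)+\sum_{j\ge1}\dim(y^jB).$$
\end{lemma}
\begin{proof}
Let us call a subspace $W\subseteq M$ {\bf admissible} if
$$U\subseteq W,\qquad yW\subseteq xW\subseteq W.$$

\noindent
{\bf Claim} 1. An admissible subspace exists.

\vskip 2mm\noindent
Proof of Claim 1. Let $T$ be an indeterminate, and let $Z$ be the kernel of $x+Ty$ on $M\otimes\res[[T]]$. As $\res$ is infinite, the hypothesis implies that $x+Ty$ has the same rank over $\res((T))$ as $x$ has over $\res$. Hence $Z$ is a direct summand of rank $\dim U$.

A series $\sum_i\xi_iT^i$ belongs to $Z$ if and only if
$$x\xi_0=0,\qquad y\xi_i=-x\xi_{i+1}\quad\text{for every } i\ge0.$$
The constant terms of the elements of $Z$ thus form a subspace of $U$ of dimension $\dim U$, that is, all of $U$. Let $W$ be the span of all the coefficients of all the elements of $Z$. Then $U\subseteq W$ and $yW\subseteq xW$. Since $x$ commutes with $x+Ty$, we have $xZ\subseteq Z$, and so $xW\subseteq W$.

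\vskip 3mm\noindent
{\bf Claim} 2. If $W$ is admissible, then $\dim(xW)\ge\sum_{j\ge1}\dim(y^jU)$.

\vskip 2mm\noindent
Proof of Claim 2. Since $x$ and $y$ commute, we have $yU\subseteq U$ and, by induction, $y^jW\subseteq x^jW$. The kernel of the surjection $x\colon x^jW\to x^{j+1}W$ is $U\cap x^jW$, and it contains $y^jU$. Therefore
\begin{equation}\label{layers}
\dim(x^jW/x^{j+1}W)=\dim(U\cap x^jW)\ge\dim(y^jU).
\end{equation}
As $x$ is nilpotent, the claim follows by summing over $j\ge1$.

\vskip 3mm\noindent
{\bf Claim} 3. If $W$ is admissible, then $\dim(xM/xW)\ge\sum_{j\ge1}\dim(y^jB)$.

\vskip 2mm\noindent
Proof of Claim 3. Let $x^*$ and $y^*$ be the transposed endomorphisms of $M^*$, and let $W':=(xW)^\perp$. The kernel of $x^*$ is $(xM)^\perp=B^*$, and it is contained in $W'$. Since $U\subseteq W$, the preimage of $xW$ under $x$ is $W$. Hence
$$x^*W'=W^\perp\subseteq W'.$$
From $yW\subseteq xW$ we get $y^*W'\subseteq W^\perp$. So $W'$ is admissible for $x^*$ and $y^*$, and Claim 2 gives
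$$\dim W^\perp\ge\sum_{j\ge1}\dim\bigl((y^*)^jB^*\bigr)=\sum_{j\ge1}\dim(y^jB).$$
Finally $\dim W^\perp=\dim(M/W)=\dim(xM/xW)$, again because $U\subseteq W$.

\vskip 2mm
The lemma follows by adding the inequalities of Claims 2 and 3.
\end{proof}

From now on $c=h-1$. By a general linear form for an Artinian quotient $A$ of $\res[[X_1,\dots,X_h]]$ we mean a non-zero linear form $x$ for which $\ell(xA)$ is as large as possible. Such forms make up a dense open set.

\begin{theorem}\label{section}
Let $A=\res[[X_1,\dots,X_h]]/I$ be an Artinian Gorenstein ring of length $e$, and let $x$ be a general linear form. If $B:=A/xA$ has length $N$, then for every linear form $y$ we have
\begin{equation}\label{twice}
e\ge N+2\sum_{j\ge1}\ell(y^jB).
\end{equation}
In particular $e\ge E(N)$, that is, $N\le N(h,e)$.
\end{theorem}
\begin{proof}
By the choice of $x$, Lemma \ref{pencil} applies to the multiplications by $x$ and $y$ on $A$. Since $A$ is Gorenstein,
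$$U=0:_Ax=\Hom_A(B,A)$$
is the Matlis dual of $B$. Hence $\ell(y^jU)=\ell(y^jB)$ for every $j$. The rank of $x$ is $e-N$, so we get (\ref{twice}).

The ring $B$ is a quotient of $\res[[X_1,\dots,X_h]]/(x)$, which is a power series ring in $c$ variables. We choose $y$ as in Proposition \ref{CM}\,(2). Then (\ref{twice}) and (\ref{Ephi}) give $e\ge E(N)$.
\end{proof}

\begin{remark}
The assumption on the characteristic cannot be removed from Theorem \ref{section}. In characteristic two, every linear form has square zero in $A=\res[[X_1,X_2,X_3]]/(X_1^2,X_2^2,X_3^2)$. Hence $N=4$, while $e=8<10=E(4)$. We do not know whether (\ref{bound}) holds in every characteristic.
\end{remark}

\section{Betti numbers of Gorenstein ideals.}

We can now prove the upper bound.

\begin{theorem}\label{main}
Let $I$ be an ideal of codimension $h\ge2$ in the regular local ring $R$, such that $A=R/I$ is Gorenstein of multiplicity $e$. If $N=N(h,e)$, then
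$$\beta_i(A)\le b_i(N)+b_{h-i}(N)\qquad\text{for } 0\le i\le h.$$
\end{theorem}
\begin{proof}
Let $d=\dim A$. Since $\res$ is infinite, there are elements $z_1,\dots,z_d$, part of a regular system of parameters of $R$, whose images generate a minimal reduction of $\m$. They form a regular sequence on $A$. Dividing $R$ and $A$ by them changes neither $h$, nor $e$, nor the Betti numbers. After completing, we may thus assume that $R=\res[[X_1,\dots,X_h]]$ and that $A$ is Artinian of length $e$.

Let $x$ be a general linear form, $B=A/xA$ and $U=0:_Ax$. We may suppose that $x=X_1$. The Koszul complex of $A$ on $X_1,\dots,X_h$ is the Koszul complex on $X_2,\dots,X_h$ of the complex $A\xrightarrow{x}A$, whose homology modules are $U$ and $B$. With $R':=R/(x)$, we obtain exact sequences
$$\Tor_{i-1}^{R'}(U,\res)\longrightarrow\Tor_i^R(A,\res)\longrightarrow\Tor_i^{R'}(B,\res).$$

Since $A$ is Gorenstein, $U$ is the canonical module of $B$. Its minimal free resolution over $R'$ is therefore the dual of that of $B$, see \cite[Corollary 3.3.9]{BH93}. This resolution has length $h-1$, so $\beta_{i-1}^{R'}(U)=\beta_{h-i}^{R'}(B)$. By Proposition \ref{CM}\,(1) we get
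\begin{equation}\label{viaB}
\beta_i(A)\le\beta_i^{R'}(B)+\beta_{h-i}^{R'}(B)\le b_i(\ell(B))+b_{h-i}(\ell(B)).
\end{equation}
By Theorem \ref{section} we have $\ell(B)\le N$, and the functions $b_i$ are non-decreasing.
\end{proof}

We come to the converse. It shows that nothing has been lost in any of the preceding steps.

\begin{theorem}\label{converse}
Let $h\ge2$, $N\ge1$ and $e\ge E(N)$. There is an Artinian Gorenstein ring $A=\res[[X,Y_1,\dots,Y_c]]/I$ of length $e$ such that
$$\beta_i(A)=b_i(N)+b_{h-i}(N)\qquad\text{for } 0\le i\le h.$$
It has an ideal which is minimally generated by $N$ elements. If $N\ge h$, then $I\subseteq\n^2$.
\end{theorem}
\begin{proof}
Let $\Delta\subseteq\mathbb N^c$ be the set of the exponent vectors of $u_1,\dots,u_N$. For $a\in\Delta$ we write $|a|=\sum_ia_i$ and we put
$$\lambda(a):=\max\{j:\ Y^aY_c^j\notin L_N\},\qquad s(a):=|a|+\lambda(a).$$
Fix $a_1,\dots,a_{c-1}$. On the corresponding points of $\Delta$, the numbers $\lambda(a)$ are the numbers $a_c$ in the reverse order. Therefore
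\begin{equation}\label{lambda}
\sum_{a\in\Delta}\bigl(2\lambda(a)+1\bigr)=E(N).
\end{equation}

Let $S=\res[X,Y_1,\dots,Y_c]$, and let $D$ be the homogeneous coordinate ring of the $N$ points $(1:a_1:\dots:a_c)$, $a\in\Delta$. We regard $D$ as a subring of
$$\widetilde D:=\prod_{a\in\Delta}\res[X],$$
where $Y_i$ acts on the factor of index $a$ as multiplication by $a_iX$. We set $\delta:=\sum_{a\in\Delta}|a|$.

\vskip 3mm\noindent
{\bf Claim} 1. We have $D/XD=P/L_N$ and $\ell(\widetilde D/D)=\delta$. The Betti numbers of $D$ over $S$ are the $b_i(N)$.

\vskip 2mm\noindent
Proof of Claim 1. For $p\in\mathbb N^c$, consider the form
$$f_p:=\prod_{i=1}^c\ \prod_{j=0}^{p_i-1}(Y_i-jX).$$
It is non-zero at the point $a$ if and only if $a\ge p$ componentwise. So $f_p=0$ in $D$ whenever $p\notin\Delta$, and $D/XD$ is a quotient of $P/L_N$. But $D$ is a graded free $\res[X]$-module of rank $N$, hence $D/XD=P/L_N$. As $X$ is regular on $D$, this gives the Betti numbers.

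It also shows that $D$ has a $\res[X]$-basis with degrees $|a|$, $a\in\Delta$. The determinant of the inclusion $D\subseteq\widetilde D$ is then a non-zero scalar multiple of $X^\delta$.

\vskip 3mm\noindent
{\bf Claim} 2. The ideal $\cc:=\prod_{a\in\Delta}X^{s(a)}\res[X]$ of $\widetilde D$ is contained in $D$.

\vskip 2mm\noindent
Proof of Claim 2. Fix $a\in\Delta$. If $p\in\Delta$ and $p\ge a$ componentwise, then $Y^aY_c^{|p|-|a|}\le Y^p$ in our order, so that $|p|\le s(a)$. It follows that the form
$$f_a\cdot\prod_{j=|a|+1}^{s(a)}(Y_1+\dots+Y_c-jX)$$
vanishes at every point of $\Delta$ other than $a$, and does not vanish at $a$. Since it has degree $s(a)$, it generates the factor of $\cc$ of index $a$.

\vskip 3mm
On $\prod_{a\in\Delta}\res(X)$ we consider the bilinear form $\langle f,g\rangle=\sum_af_{(a)}g_{(a)}$, where $f_{(a)}$ denotes the component of $f$ of index $a$. Let
$$\omega:=\{g:\ \langle g,D\rangle\subseteq\res[X]\}\cong\Hom_{\res[X]}(D,\res[X]).$$
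This is a canonical module of $D$. The lattice $\widetilde D$ is its own dual, so dualizing $\cc\subseteq D\subseteq\widetilde D$ we find
\begin{equation}\label{omega}
\widetilde D\subseteq\omega\subseteq\prod_{a\in\Delta}X^{-s(a)}\res[X],\qquad \ell(\omega/\widetilde D)=\delta.
\end{equation}

Choose integers $j_a\ge0$ with $\sum_aj_a=e-E(N)$, and let
$$\theta:=\bigl(X^{2s(a)+j_a}\bigr)_{a\in\Delta}\in\widetilde D,\qquad \ww:=\theta\omega.$$
By (\ref{omega}) and Claim 2 we have $\ww\subseteq\cc\subseteq D$. Thus $\ww$ is an ideal of $D$, isomorphic to $\omega$. We define
$$A:=D/X\ww.$$
The element $X$ is nilpotent in $A$, and the $Y_i$ are nilpotent modulo $X$. So $A$ is an Artinian quotient $\res[[X,Y_1,\dots,Y_c]]/I$.

\vskip 3mm\noindent
{\bf Claim} 3. The ring $A$ has length $e$.

\vskip 2mm\noindent
Proof of Claim 3. In the chain
$$X\theta\widetilde D\subseteq X\theta\omega\subseteq D\subseteq\widetilde D$$
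the first and the last quotient have length $\delta$. The total length is $\sum_a(2s(a)+j_a+1)$. By (\ref{lambda}) we get
$$\ell(A)=\sum_{a\in\Delta}\bigl(2s(a)-2|a|+1+j_a\bigr)=E(N)+\sum_{a\in\Delta}j_a=e.$$

\noindent
{\bf Claim} 4. We have $\beta_i(A)=b_i(N)+b_{h-i}(N)$, and $A$ is Gorenstein.

\vskip 2mm\noindent
Proof of Claim 4. Consider the exact sequence
$$0\longrightarrow\ww\xrightarrow{\ X\ }D\longrightarrow A\longrightarrow0.$$
The first map is $X$ times the inclusion of $\ww$ in $D$, so it induces zero on $\Tor^S(-,\res)$. Hence $\beta_i(A)=\beta_i(D)+\beta_{i-1}(\omega)$. The minimal resolution of $\omega$ is dual to that of $D$, which has length $h-1$. Therefore $\beta_{i-1}(\omega)=b_{h-i}(N)$. For $i=h$ we get $\beta_h(A)=1$, so $A$ is Gorenstein.

\vskip 3mm
It remains to check the last two assertions. We have $(X,Y_1,\dots,Y_c)\cc=X\cc$ and $X\ww\subseteq X\cc$. So the ideal $\cc/X\ww$ of $A$ is minimally generated by $\ell(\cc/X\cc)=N$ elements.

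If $N\ge h$, then $L_N$ contains no linear form, and by Claim 1 neither does the ideal of the points. Moreover $s(a)\ge1$ for every $a$, so that $X\ww$ lies in the square of the homogeneous maximal ideal of $D$. Hence $I\subseteq\n^2$.
\end{proof}

Taking $N=N(h,e)$, we see that Theorem \ref{main} is sharp for all $h$ and $e$, simultaneously for all $i$. Examples of any dimension $d$ are given by $A[[T_1,\dots,T_d]]$. Since $E(h)=h+2$, they satisfy $I\subseteq\n^2$ as soon as $e\ge h+2$.

\vskip 2mm
Let us make the bound for $v(I)=\beta_1(A)$ explicit. We put
$$V(N):=b_1(N)+b_{h-1}(N).$$
Every $N\ge1$ can be written in a unique way as
$$N=\binom{h+t-2}{t-1}+r,\qquad t\ge1,\quad 0\le r<\binom{h+t-2}{t}.$$
Let $r=\sum_j\binom{r(j)}{j}$ be the $t$-binomial expansion of $r$. Here $j$ runs from $t$ down to some $j_0\ge 1$, we have $r(t)>r(t-1)>\dots>r(j_0)\ge j_0$, and the sum is empty if $r=0$. As usual,
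$$r^{<t>}:=\sum_j\binom{r(j)+1}{j+1},\qquad r_{<t>}:=\sum_j\binom{r(j)-1}{j}.$$

\begin{corollary}\label{explicit}
With this notation we have
\begin{align*}
E(N)&=\binom{h+t-1}{h}+\binom{h+t-2}{h}+r+2\sum_j\binom{r(j)}{j-1},\\
V(N)&=\binom{h+t-2}{t}+\binom{h+t-3}{t-1}-r+r^{<t>}+r_{<t>}.
\end{align*}
If $E(N)\le e<E(N+1)$, the largest number of generators of a Gorenstein ideal of codimension $h$ and multiplicity $e$ is $V(N)$.
\end{corollary}
\begin{proof}
The last assertion follows from Theorems \ref{main} and \ref{converse}.

The list $u_1,\dots,u_N$ consists of the $\binom{h+t-2}{h-1}$ monomials of degree less than $t$, followed by the first $r$ monomials of degree $t$. In the first part, the exponents of $Y_c$ add up to $\binom{h+t-2}{h}$, and $\binom{h+t-3}{t-1}$ monomials are not divisible by $Y_c$.

The second part splits into blocks, one for each term $\binom{r(j)}{j}$. Such a block consists of all the monomials of degree $j$ in the last $r(j)-j+1$ variables, multiplied by a fixed monomial not involving $Y_c$. In it, the exponents of $Y_c$ add up to $\binom{r(j)}{j-1}$, and $\binom{r(j)-1}{j}$ monomials are not divisible by $Y_c$.

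This computes $E(N)$ and $b_{h-1}(N)=\gamma(N)$. Finally, by Macaulay's theorem, the lex-segment ideal $L_N$ has $\binom{h+t-2}{t}-r$ minimal generators of degree $t$ and $r^{<t>}$ of degree $t+1$.
\end{proof}

The same results settle the analogous question for the ideals of a Gorenstein ring. The largest number of generators of an ideal of an Artinian local ring is its Dilworth number, in the terminology of Watanabe \cite{Wat87}.

\begin{corollary}
Let $A$ be an Artinian Gorenstein local ring of length $e$ and embedding dimension at most $h$, with residue field of characteristic zero. Then every ideal of $A$ can be generated by $N(h,e)$ elements. For every $h\ge 2$ and $e$ this bound is sharp.
\end{corollary}
\begin{proof}
Write $A$ as a quotient of $\res[[X_1,\dots,X_h]]$ and let $x$ be a general linear form. For every ideal $J$ of $A$, Theorem \ref{section} gives
$$v(J)\le\ell(J/xJ)=\ell(0:_Jx)\le\ell(0:_Ax)=\ell(A/xA)\le N(h,e).$$
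Equality is attained by Theorem \ref{converse}.
\end{proof}

\section{Gorenstein ideals with many generators.}

In this section $h\ge3$. We begin with the lowest multiplicities. The first values of $E$ and $V$ with $N\ge h$ are the following.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|}
\hline
$N$ & $h$ & $h+1$ & $h+2$ & $h+3$\\ \hline
$u_N$ & $Y_1$ & $Y_c^2$ & $Y_{c-1}Y_c$ & $Y_{c-1}^2$\\ \hline
$E(N)$ & $h+2$ & $h+7$ & $h+10$ & $h+11$\\ \hline
$V(N)$ & $\binom{h+1}{2}-1$ & $\binom{h+1}{2}-1$ & $\binom{h+1}{2}-1$ & $\binom{h+1}{2}+1$\\ \hline
\end{tabular}
\end{center}

\noindent
So we know exactly how far the upper bound in (\ref{EV}) extends.

\begin{corollary}
A Gorenstein ideal of codimension $h\ge3$ and multiplicity $e\le h+10$ has at most $\binom{h+1}{2}-1$ minimal generators. For every $e\ge h+11$ there is a Gorenstein ideal $I\subseteq\n^2$ of codimension $h$ and multiplicity $e$ with $v(I)=\binom{h+1}{2}+1$.
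\end{corollary}

\begin{example}
Even for graded rings, the weak Lefschetz property cannot be assumed without changing the answer. Let $C=\res[y_1,y_2,y_3]/(y_1,y_2,y_3)^3$, and let $A$ be the idealization of the canonical module of $C$. This is a standard graded Gorenstein algebra with Hilbert function $(1,9,9,1)$, so that $h=9$ and $e=20=h+11$.

Its ideal contains $36$ independent quadrics, all lying in the ideal of the six new variables. It also contains the $10$ cubic monomials in $y_1,y_2,y_3$. Hence $v(I)\ge46=V(12)$, and the bound is attained. On the other hand, an algebra with this Hilbert function and a Lefschetz element $x$ has $\ell(A/xA)=9$. By (\ref{viaB}) its ideal has at most $V(9)=44$ generators.
\end{example}

We now turn to large multiplicities. For $t\ge2$ we let $M_t:=\binom{h+t-2}{t-1}$, which is the case $r=0$ of Corollary \ref{explicit}, and we put
$$e_t:=E(M_t)=\binom{h+t-1}{h}+\binom{h+t-2}{h},$$
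$$v_t:=V(M_t)=\binom{h+t-2}{t}+\binom{h+t-3}{t-1}.$$
For $e_t\le e<e_{t+1}$, the largest value of $v(I)$ lies between $v_t$ and $v_{t+1}$. Since $e_t\sim2t^h/h!$ and $v_t\sim2t^{h-2}/(h-2)!$, we get the asymptotic formula of the Introduction.

At the multiplicities $e_t$ the extremal rings can be characterized: they are the compressed Gorenstein rings of socle degree $2t-2$. Notice that $M_j$ is the dimension of the space of forms of degree $j-1$ in $h$ variables; we extend the notation by $M_1=1$.

\begin{theorem}
Let $R$ be a regular local ring of dimension $h\ge3$, let $A=R/I$ be Artinian Gorenstein of length $e$, and let $t\ge2$. If $v(I)\ge v_t$, then $e\ge e_t$. We have both $v(I)\ge v_t$ and $e=e_t$ if and only if the Hilbert function of $A$ is
\begin{center}
{\rm
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|}
$0$ & $1$ & \dots & $t-2$ & $t-1$ & $t$ & \dots & $2t-3$ & $2t-2$ & $2t-1$\\ \hline
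$1$ & $h$ & \dots & $M_{t-1}$ & $M_t$ & $M_{t-1}$ & \dots & $h$ & $1$ & $0$
\end{tabular}}
\end{center}
\end{theorem}
\begin{proof}
We may assume $R=\res[[X_1,\dots,X_h]]$. Let $x$ be a general linear form, $B=A/xA$, $U=0:_Ax$ and $N=\ell(B)$.

Suppose $v(I)\ge v_t$. The monomial $u_{M_t}=Y_1^{t-1}$ is not divisible by $Y_c$, because $c\ge2$. Hence $V(M_t-1)<V(M_t)$, and (\ref{viaB}) gives $N\ge M_t$. By Theorem \ref{section} we get $e\ge e_t$.

Suppose moreover that $e=e_t$. Then $N=M_t$, and (\ref{twice}) forces equality in Proposition \ref{CM}\,(2). So for general $y$ we have
$$\ell(y^jU)=\ell(y^jB)=\varphi^j(M_t)=
\begin{cases}M_{t-j}&\text{for } 0\le j<t,\\ 0&\text{for } j\ge t.\end{cases}$$
In characteristic zero, the $t$-th powers of general linear forms span all the forms of degree $t$. Hence $\n^tB=0$, and comparing lengths we find $I+(x)=\n^t+(x)$. If an element of $I$ had order less than $t$, its initial form would be divisible by every general linear form, which is impossible. Therefore $I\subseteq\n^t$, and the Hilbert function $H_A$ is as stated up to degree $t-1$.

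Let $W=\m^{t-1}$. We have
$$N=\ell(W/\m W)\le\ell(W/xW)=\ell(U\cap W)\le\ell(U)=N.$$
So $\m W=xW$ and $U\subseteq W$. This means that $W$ is admissible in the sense of the proof of Lemma \ref{pencil}, and that $\m^{t-1+j}=x^jW$ for every $j\ge0$. From (\ref{layers}) we obtain
$$H_A(t-1+j)\ge\ell(y^jU)=M_{t-j}\qquad\text{for } 0\le j<t.$$
The entries of the table already add up to $e_t$, so $H_A$ is given by the table.

Conversely, assume that $H_A$ is given by the table. Then $e=e_t$ and $I\subseteq\n^t$. Hence $\n I\subseteq\n^{t+1}$, and
$$v(I)\ge\dim_\res\bigl((I+\n^{t+1})/\n^{t+1}\bigr)=M_{t+1}-M_{t-1}=v_t.\qedhere$$
\end{proof}

We end with the case $h=4$. The table lists the multiplicities $6\le e\le50$ at which the maximal number of generators of a Gorenstein ideal increases. The last row gives, for comparison, the maximum for all perfect ideals found in \cite{ERV91}.

\begin{center}
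\begin{tabular}{|l|c|c|c|c|c|c|c|c|}
\hline
Multiplicity $e$ & 6 & 15 & 19 & 20 & 36 & 45 & 49 & 50\\ \hline
Gorenstein ideals & 9 & 11 & 13 & 16 & 18 & 20 & 22 & 25\\ \hline
Perfect ideals & 10 & 20 & 21 & 21 & 35 & 37 & 39 & 41\\ \hline
\end{tabular}
\end{center}

Theorem \ref{main} applies in particular to the Gorenstein monomial curves from which the question in \cite{EV08} arose. Thus a symmetric numerical semigroup of multiplicity $e$ with $h+1$ minimal generators has a presentation with at most $V(N(h,e))$ relations. The rings constructed in Theorem \ref{converse} are not domains, and we do not claim that the bound is always attained within this smaller class.

\begin{thebibliography}{ERV91}

\bibitem[Boi99]{Boi99}
M.~Boij, \emph{Gorenstein Artin algebras and points in projective space}, Bull. London Math. Soc. \textbf{31} (1999), 11--16.

\bibitem[BH93]{BH93}
W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, Cambridge University Press, 1993.

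\bibitem[BE77]{BE77}
D.~A. Buchsbaum and D.~Eisenbud, \emph{Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3}, Amer. J. Math. \textbf{99} (1977), 447--485.

\bibitem[Eis95]{Eis95}
D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Graduate Texts in Mathematics 150, Springer, 1995.

\bibitem[EK90]{EK90}
S.~Eliahou and M.~Kervaire, \emph{Minimal resolutions of some monomial ideals}, J. Algebra \textbf{129} (1990), 1--25.

\bibitem[ERV91]{ERV91}
J.~Elias, L.~Robbiano and G.~Valla, \emph{Number of generators of ideals}, Nagoya Math. J. \textbf{123} (1991), 39--76.

\bibitem[EV08]{EV08}
J.~Elias and G.~Valla, \emph{Structure theorems for certain Gorenstein ideals}, Michigan Math. J. \textbf{57} (2008), 269--292.

\bibitem[Gan59]{Gan59}
F.~R. Gantmacher, \emph{The theory of matrices}, Vol.~2, Chelsea, 1959.

\bibitem[Gre89]{Gre89}
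M.~Green, \emph{Restrictions of linear series to hyperplanes, and some results of Macaulay and Gotzmann}, Algebraic curves and projective geometry, Lecture Notes in Math. 1389, Springer, 1989, 76--86.

\bibitem[Har66]{Har66}
R.~Hartshorne, \emph{Connectedness of the Hilbert scheme}, Publ. Math. IH\'ES \textbf{29} (1966), 5--48.

\bibitem[MN03]{MN03}
J.~Migliore and U.~Nagel, \emph{Reduced arithmetically Gorenstein schemes and simplicial polytopes with maximal Betti numbers}, Adv. Math. \textbf{180} (2003), 1--63.

\bibitem[MV96]{MV96}
M.~Miller and R.~H. Villarreal, \emph{A note on generators of least degree in Gorenstein ideals}, Proc. Amer. Math. Soc. \textbf{124} (1996), 377--382.

\bibitem[RGS98]{RGS98}
J.~C. Rosales and P.~A. Garc\'{\i}a-S\'anchez, \emph{On numerical semigroups with high embedding dimension}, J. Algebra \textbf{203} (1998), 567--578.

\bibitem[RS10]{RS10}
M.~E. Rossi and L.~Sharifan, \emph{Consecutive cancellations in Betti numbers of local rings}, Proc. Amer. Math. Soc. \textbf{138} (2010), 61--73.

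\bibitem[Sal79]{Sal79}
J.~D. Sally, \emph{Stretched Gorenstein rings}, J. London Math. Soc. (2) \textbf{20} (1979), 19--26.

\bibitem[Val94]{Val94}
G.~Valla, \emph{On the Betti numbers of perfect ideals}, Compositio Math. \textbf{91} (1994), 305--319.

\bibitem[Wat87]{Wat87}
J.~Watanabe, \emph{The Dilworth number of Artinian rings and finite posets with rank function}, Commutative algebra and combinatorics, Adv. Stud. Pure Math. 11, North-Holland, 1987, 303--312.

\end{thebibliography}

\end{document}
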